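\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On Signs of Frobenius Traces of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, unconditionally, that a simple abelian variety over a number field is determined up to isogeny by the signs of the traces of the powers of its Frobenius endomorphisms. More generally, we classify the pairs of abelian varieties for which these traces never have opposite signs. If $A$ and $B$ have dimensions $g$ and $h$, and $A^h$ is not geometrically isogenous to $B^g$, we show that at a set of primes of positive density the signs are opposite for a proportion at least $2/(\pi^2gh)$ of the powers. The constant $2/\pi^2$ is best possible. The proofs use Frobenius tori and Hodge cocharacters, and require no analytic property of the $L$-functions.
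\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Faltings \cite{fal}, {\em an abelian variety over a number field is determined up to isogeny by its Frobenius traces}. It is natural to ask how much of this information is really needed. We first fix some notation. Let $A$ and $B$ be abelian varieties of dimensions $g\ge1$ and $h\ge 1$ over a number field $K$, and fix a rational prime $\ell$. We call a prime $\p$ of $K$ {\em good} if $\p\nmid\ell$ and both varieties have good reduction at $\p$. If $\alpha_1,\dots,\alpha_{2g}$ are the Frobenius eigenvalues of $A$ at a good prime $\p$, we put
$$
a_A(\p^r):=\alpha_1^r+\dots+\alpha_{2g}^r\in\Z\qquad(r\ge1).
$$
When $A$ is the Jacobian of a curve and $q=N\p$, the sign of $a_A(\p^r)$ only records whether the curve has fewer or more than $q^r+1$ points over $\mathbb F_{q^r}$. We study the following question.
\begin{equation}\label{question}
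\text{\em Do the signs of the Frobenius traces determine the isogeny class?}
\end{equation}

For non-CM elliptic curves over $\Q$, a positive answer follows from modularity and the work of Kowalski, Lau, Soundararajan and Wu \cite{klsw} on signs of Hecke eigenvalues, which was sharpened by Matom\"aki \cite{mat}. Over a general number field, the search for traces of opposite signs is known as the Frobenius sign separation problem. It was studied for elliptic curves by Bucur and Kedlaya \cite{bk} and by Chen, Park and Swaminathan \cite{cps}, and in higher dimension by Bucur, Fit\'e and Kedlaya \cite{bfk1,bfk2}. The most general of these results is \cite[Theorem 1.1]{bfk2}. It states that if $\Hom_K(A,B)=0$, then $a_A(\p)a_B(\p)<0$ for some prime $\p$ of small norm. It assumes the Mumford--Tate conjecture, together with the analytic continuation, the functional equation and the Riemann hypothesis for several $L$-functions attached to $A\times B$. For a general abelian variety even the continuation is unknown. We are not aware of an unconditional proof that the signs of such a pair must differ over even one finite field.

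In this article we answer \eqref{question} unconditionally, in all dimensions and over all number fields, using the traces $a_A(\p^r)$ for all $r\ge1$. Let $L/K$ be the smallest extension over which the $\ell$-adic monodromy group of $A\times B$ is connected (see \S\ref{galois}). It is finite and Galois. By {\em almost all} primes we mean all primes outside a set of density $0$. Our first result says how often the signs are opposite.

\begin{thm}\label{density}
Suppose that $A^h$ and $B^g$ are not isogenous over $\overline K$. Then there is a real number
$$
\delta(A,B)\ge\frac{2}{\pi^2gh}
$$
such that, for almost all primes $\p$ which split completely in $L$, the set $\{r\ge1: a_A(\p^r)a_B(\p^r)<0\}$ has natural density $\delta(A,B)$. The constant $2/\pi^2$ cannot be replaced by a larger one.
\end{thm}

The hypothesis is necessary, since otherwise $h\,a_A(\p^r)=g\,a_B(\p^r)$ at the good primes which split completely in $L$. It allows $A$ and $B$ to have common factors, and even to have the same simple factors. In that situation the traces are positively correlated, so that orthogonality of characters, on which \cite{bfk2} relies, does not produce opposite signs.

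Next we work over the field $K$ itself and describe all the pairs which cannot be separated.

\begin{thm}\label{criterion}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] We have $a_A(\p^r)a_B(\p^r)\ge0$ for all good primes $\p$ and all $r\ge1$.
\item[(ii)] For almost all primes $\p$,
$$
\liminf_{R\to\infty}\frac{\#\{r\le R: a_A(\p^r)a_B(\p^r)<0\}}{R}=0.
$$
\item[(iii)] For each conjugacy class $\mathcal C$ of $\Gal(L/K)$ there are integers $u,v\ge0$, not both zero, such that $u\,a_A(\p^r)=v\,a_B(\p^r)$ whenever $\p$ is good and $\Frob_\p^r\in\mathcal C$.
\end{enumerate}
If they hold, then $A^h$ and $B^g$ are isogenous over $L$, and $\Hom_K(A,B)\neq0$. In particular, if $A$ and $B$ are simple over $K$, then these statements hold if and only if $A$ and $B$ are isogenous over $K$.
\end{thm}

\begin{rmk}
Simplicity is needed in the last assertion. If $E$ is a non-CM elliptic curve and $E'$ is a non-trivial quadratic twist of $E$, then $E^3$ and $E^2\times E'$ have the same signs without being isogenous over $K$. Also, \thmref{density} has no analogue for arbitrary abelian varieties over one finite field. Indeed, let $q$ be a square, and let $E_0$ and $E_1$ be elliptic curves over $\mathbb F_q$, where $E_0$ has Frobenius $\sqrt q$ and $E_1$ is ordinary. Then all the traces of $E_0$ and of $E_0^2\times E_1$ are positive.
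\end{rmk}

The proofs have two ingredients. The first, \thmref{equi}, takes the place of the Sato--Tate conjecture. It shows that for almost all $\p$, the powers of the normalized Frobenius at $\p$ approximate every conjugacy class in its component of the Sato--Tate group. For the identity component this is a form of Serre's theorem on Frobenius tori (\cite{ser-rib}, \cite[Theorem 1.2]{lp}), and we follow his method. The distribution of such powers over a fixed finite field is studied in \cite{abs}. The second ingredient is a rigidity property. Along a Hodge circle the two traces are sinusoids of the same frequency, and two such sinusoids with the same signs are proportional. A theorem of Pink \cite{pink} supplies enough Hodge circles to make the ratio constant.

\begin{rmk}
The exponents $r>1$ are essential to our method. We do not prove that the signs can be separated with $r=1$, as is done conditionally in \cite{bfk2}. As far as we know, that statement remains open in general.
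\end{rmk}

The same ideas apply to the coefficients of the $L$-function. Let $c_A(\n)$ be the multiplicative function, on ideals composed of good primes, defined by
$$
\sum_{r\ge0}c_A(\p^r)X^r=\prod_{1\le i\le 2g}(1-\alpha_iX)^{-1}.
$$

\begin{thm}\label{coefficients}
Suppose that $A$ and $B$ are not isogenous over $\overline K$. Assume either that $\Hom_{\overline K}(A,B)=0$, or that $A$ and $B$ both have commutative endomorphism rings over $\overline K$. Then for almost all primes $\p$ which split completely in $L$, the set $\{r\ge1:c_A(\p^r)c_B(\p^r)<0\}$ has positive lower density. Moreover, there is a constant $\kappa>0$ such that
$$
\sum_{c_A(\n)c_B(\n)<0}\frac1{N\n^{s}}\ \ge\ \kappa\sum_{c_A(\n)c_B(\n)\neq0}\frac1{N\n^{s}}\qquad(1<s\le2).
$$
\end{thm}

For two Siegel eigenforms of degree two, sign changes along prime powers at almost all primes were obtained by Kumar, Meher and Shankhadhar \cite{kms}. They too apply the algebraic Chebotarev theorem to a product of two Galois representations. The passage from one prime power to a positive proportion of indices, at the end of the proof of \thmref{coefficients}, is as in \cite[\S5]{kms}.

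\subsection*{Applications}
Applying \thmref{density} to two Jacobians, we obtain the following statement on point counts.

\begin{cor}
Let $X$ and $Y$ be smooth, projective, geometrically connected curves of the same genus $g\ge1$ over $K$, whose Jacobians are not isogenous over $\overline K$. Then there is a set of primes $\p$ of positive density with the following property. If $q=N\p$, then $q^r+1$ lies strictly between $\#X(\mathbb F_{q^r})$ and $\#Y(\mathbb F_{q^r})$ for a set of $r$ of density at least $2/(\pi^2g^2)$.
\end{cor}

\noindent{\bf Structure of the paper.}
In \S\ref{prereq} we collect the facts on Galois representations and compact groups that we use. The equidistribution theorem and the lemmas on Hodge circles are proved in \S\ref{technical}. Theorems \ref{density}, \ref{criterion} and \ref{coefficients} are then proved in \S\ref{p_density}, \S\ref{p_criterion} and \S\ref{p_coefficients}.

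\section{Prerequisites}\label{prereq}

\subsection{Galois representations attached to abelian varieties}\label{galois}
Put $n=g+h$ and $V=V_\ell(A)\oplus V_\ell(B)$. Polarizations of $A$ and $B$ give symplectic forms on the two summands, and we obtain a representation
$$
\rho:\Gal(\overline K/K)\longrightarrow {\rm GSp}(V).
$$
Let $G$ be the Zariski closure of its image and $G^\circ$ the identity component of $G$. The field $L$ is the fixed field of $\rho^{-1}(G^\circ)$, so that $G/G^\circ\simeq\Gal(L/K)$. We write $G_\sigma$ for the component corresponding to $\sigma\in\Gal(L/K)$, and $\chi_A,\chi_B$ for the characters of $G$ on the two summands of $V$. We fix an isomorphism $\overline{\Q}_\ell\simeq\C$ and use it to regard $G$ and $V$ over $\C$. We need the following standard facts.

\begin{itemize}
\item (Weil, Tate.) If $\p$ is good and $q=N\p$, then $\rho(\Frob_\p)$ is semisimple with similitude factor $q$. Its characteristic polynomial lies in $\Z[X]$, and all the roots have absolute value $\sqrt q$.
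\item (Faltings \cite{fal}.) The representation $\rho$ is semisimple, so $G$ is reductive. For any abelian varieties $A_1,A_2$ over a number field $M$,
$$
\Hom_M(A_1,A_2)\otimes\Q_\ell\simeq\Hom_{\Gal(\overline M/M)}(V_\ell(A_1),V_\ell(A_2)),
$$
and $A_1,A_2$ are isogenous over $M$ if $V_\ell(A_1)\simeq V_\ell(A_2)$.
\item (Bogomolov \cite{bog}.) The group $G^\circ$ contains the scalars.
\end{itemize}

A {\em weak Hodge cocharacter} is a cocharacter $\mu:\C^\times\to G^\circ$ whose weights on $V$ are $0$ and $1$, each with multiplicity $n$.

\begin{thm}[{\cite[Theorem 3.18]{pink}}]\label{pink}
The group $G^\circ$ is generated by the images of its weak Hodge cocharacters.
\end{thm}

If $\mu$ is a weak Hodge cocharacter, then $\det\mu(u)=u^n$, so $\mu(u)$ has similitude factor $u$. Hence
\begin{equation}\label{nu}
\nu(u):=u^{-1}\mu(u^2)
\end{equation}
is a cocharacter of $H:=G\cap{\rm Sp}(V)$ with weights $\pm1$. In particular, $-1=\nu(-1)$ lies in the identity component $H^\circ$.

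\subsection{The Sato--Tate group}\label{st}
We recall the construction in \cite[Chapter 8]{ser-nx}, which depends on no conjecture. We have $G=\C^\times H$ and $G^\circ=\C^\times H^\circ$, and so $H\cap G^\circ=\{\pm1\}H^\circ=H^\circ$. Let $S$ be a maximal compact subgroup of the reductive group $H$. Then $S/S^\circ\simeq H/H^\circ\simeq\Gal(L/K)$. If $S_\sigma$ is the component corresponding to $\sigma$, then $\C^\times S_\sigma$ is Zariski dense in $G_\sigma$. The characters $\chi_A$ and $\chi_B$ are real on $S$.

Let $\p$ be good, with Frobenius element $\sigma\in\Gal(L/K)$. The element $q^{-1/2}\rho(\Frob_\p)$ of $H$ generates a relatively compact subgroup, so it is $H^\circ$-conjugate to an element $x_\p\in S_\sigma$. Thus
\begin{equation}\label{trace}
a_A(\p^r)=q^{r/2}\chi_A(x_\p^r),\qquad a_B(\p^r)=q^{r/2}\chi_B(x_\p^r).
\end{equation}

We fix a maximal torus $T$ of $S^\circ$. A linear relation between $\chi_A$ and $\chi_B$ on $T$ extends to $S^\circ$ by conjugation, and then to $G^\circ$ by Zariski density. By the theorem of Faltings it follows that, for integers $u,v\ge1$,
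\begin{equation}\label{isogeny}
u\chi_A=v\chi_B\text{ on }T\quad\Longrightarrow\quad A^u\text{ and }B^v\text{ are isogenous over }L.
\end{equation}

The theory of Cartan subgroups gives a substitute for $T$ in the other components.

\begin{thm}[{\cite[Chapter IV, (4.2) and (4.3)]{btd}}]\label{cartan}
For each $\sigma$ there are an element $z\in S_\sigma$, a torus $T_\sigma\subset S^\circ$ commuting with $z$, and an integer $e\ge1$ with $z^e\in T_\sigma$, such that every element of $S_\sigma$ is $S^\circ$-conjugate to an element of $zT_\sigma$.
\end{thm}

We fix such data for each $\sigma$. For $\sigma=1$ we take $z=1$, $e=1$ and $T_\sigma=T$.

\subsection{Algebraic Chebotarev density theorem}
The following is a special case of a theorem of Rajan; see also \cite{ser-cheb}.

\begin{thm}[{\cite[Theorem 3]{raj}}]\label{cheb}
Let $\mathcal X$ be a closed subvariety of $G$, defined over $\Q_\ell$ and stable under conjugation, which contains no connected component of $G$. Then $\rho(\Frob_\p)\notin\mathcal X$ for almost all primes $\p$.
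\end{thm}

Note that each $G_\sigma$ is defined over $\Q_\ell$, because it meets the image of $\rho$.

\section{Technical Results}\label{technical}

\subsection{Equidistribution of the powers of Frobenius}
Let
$$
\Lambda=\{k\in\Z^{2n}:k_1+\dots+k_{2n}=0\}.
$$
For a tuple $\xi=(\xi_1,\dots,\xi_{2n})$ we write $\xi^k=\prod_i\xi_i^{k_i}$. We begin with Serre's observation \cite{ser-rib} that Frobenius eigenvalues admit only finitely many patterns of multiplicative relations.

\begin{lem}\label{finite}
There is a finite set $\mathcal K\subset\Lambda$, stable under permutations of the coordinates, with the following property. Let $\alpha=(\alpha_1,\dots,\alpha_{2n})$ be the eigenvalues of $\rho(\Frob_\p)$ at a good prime, in any order. Then the lattice
$$
R(\alpha)=\{k\in\Lambda:\alpha^k\text{ is a root of unity}\}
$$
lies in the $\Q$-span of $\{k\in\mathcal K:\alpha^k=1\}$.
\end{lem}

\begin{proof}
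Let $p$ be the residue characteristic of $\p$. The field $M=\Q(\alpha_1,\dots,\alpha_{2n})$ has degree at most $(2n)!$, and each $\alpha_i$ is an algebraic integer dividing $q$. If $k\in\Lambda$, then $\alpha^k$ has absolute value $1$ at every place of $M$ not above $p$. By Kronecker's theorem, $k\in R(\alpha)$ if and only if
$$
\sum_ik_i\,v(\alpha_i)=0
$$
for every normalized valuation $v$ of $M$ above $p$. The coefficients are integers with $0\le v(\alpha_i)\le v(q)\le(2n)!\,[K:\Q]$. So only finitely many lattices $R(\alpha)$ occur as $\p$ varies.

Choose a basis of each of these lattices. Multiply the basis vectors by a positive integer divisible by the order of every root of unity of degree at most $(2n)!$. The resulting vectors and their permutations form the required set $\mathcal K$.
\end{proof}

\begin{thm}\label{equi}
Let $\sigma\in\Gal(L/K)$, and let $z,T_\sigma,e$ be as in \thmref{cartan}. For almost all primes $\p$ whose Frobenius class contains $\sigma$, the element $x_\p$ is conjugate in $S$ to an element $y\in zT_\sigma$ such that the sequence $\{y^{1+ej}\}_{j\ge0}$ is equidistributed in $zT_\sigma$.
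\end{thm}

\begin{proof}
The group generated by $z$ and $T_\sigma$ is compact and commutative, so it acts on $V$ through characters $\lambda=(\lambda_1,\dots,\lambda_{2n})$. Let
$$
\mathcal K_0=\{k\in\mathcal K:\lambda^k=1\text{ identically on }zT_\sigma\}.
$$
For $\gamma\in{\rm GL}(V)$ with eigenvalues $\xi$, let $\Delta(\gamma)$ be the coefficient of $Y^{|\mathcal K_0|}$ in
$$
\prod_{k\in\mathcal K}(Y+\xi^k-1).
$$
It is a symmetric Laurent polynomial in $\xi$ with integer coefficients. Hence $\Delta$ is a regular class function on ${\rm GL}(V)$, defined over $\Q_\ell$. Since $\mathcal K\subset\Lambda$, it is invariant under multiplication by scalars. On $zT_\sigma$ we have
\begin{equation}\label{delta}
\Delta=\prod_{k\in\mathcal K\setminus\mathcal K_0}(\lambda^k-1).
\end{equation}
Each factor is a non-zero real analytic function on the connected manifold $zT_\sigma$. Therefore $\Delta$ does not vanish identically on $G_\sigma$, nor on any conjugate component. We apply \thmref{cheb} to the zero set of $\Delta$ in the union of these components. It shows that $\Delta(x_\p)\ne0$ for almost all the primes under consideration.

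Fix such a prime, and choose $y\in zT_\sigma$ conjugate to $x_\p$ by \thmref{cartan}. If $k\in\mathcal K$ and $\lambda^k(y)=1$, then $k\in\mathcal K_0$ by \eqref{delta}, and so $\lambda^k$ is trivial on $T_\sigma$. The character group of $T_\sigma$ is torsion free. Hence \lemref{finite}, applied to $\alpha=\sqrt q\,\lambda(y)$, gives
\begin{equation}\label{generic}
k\in\Lambda\text{ and }\lambda^k(y)\text{ is a root of unity}\quad\Longrightarrow\quad\lambda^k\text{ is trivial on }T_\sigma.
\end{equation}

Now let $\psi$ be a non-trivial character of $T_\sigma$. As $T_\sigma$ acts faithfully on $V$, we can write $\psi=\lambda^k|_{T_\sigma}$ with $k\in\Z^{2n}$. Put
$$
k'=2nk-(k_1+\dots+k_{2n})(1,\dots,1)\in\Lambda.
$$
Since $\lambda_1\cdots\lambda_{2n}=1$, the restriction of $\lambda^{k'}$ to $T_\sigma$ is the non-trivial character $\psi^{2n}$. We have $y^e\in T_\sigma$, and \eqref{generic} gives $\psi(y^e)^{2n}=\lambda^{k'}(y)^e\neq1$. Thus $\psi(y^e)\ne1$. By Weyl's criterion the powers of $y^e$ are equidistributed in $T_\sigma$, and the theorem follows on multiplying by $y$.
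\end{proof}

\subsection{Hodge circles}
We borrow the following term from \cite{fkrs}, and use it in a weak sense.

\begin{defn}
A Hodge circle is a continuous homomorphism $\nu:{\rm U}(1)\to S^\circ$ all of whose weights on $V$ are $\pm1$.
\end{defn}

A Hodge circle preserves the two symplectic forms. So each of the weights $\pm1$ has multiplicity $g$ on $V_\ell(A)$ and multiplicity $h$ on $V_\ell(B)$.

\begin{lem}\label{span}
The tangent vectors of the Hodge circles contained in $T$ span $\Lie T$. The tangent vectors of all Hodge circles span $\Lie S$.
\end{lem}

\begin{proof}
Write $\Lie S=\mathfrak z\oplus\bigoplus_i\mathfrak s_i$, where $\mathfrak z$ is the centre and the $\mathfrak s_i$ are simple. Accordingly $\Lie T=\mathfrak z\oplus\bigoplus_i\mathfrak t_i$. Let $\mathfrak u\subset\Lie T$ be the span in the first assertion. It is stable under the Weyl group. This group acts trivially on $\mathfrak z$, and the $\mathfrak t_i$ are pairwise non-isomorphic, non-trivial irreducible representations of it. Hence
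$$
\mathfrak u=\mathfrak z'\oplus\bigoplus_{i\in I}\mathfrak t_i
$$
for a subspace $\mathfrak z'\subset\mathfrak z$ and a set of indices $I$. Then $\mathfrak a=\mathfrak z'\oplus\bigoplus_{i\in I}\mathfrak s_i$ is an ideal of $\Lie S$, and $\mathfrak a\cap\Lie T=\mathfrak u$.

Let $\mu$ be a weak Hodge cocharacter and define $\nu$ by \eqref{nu}. Some $H^\circ$-conjugate of $\nu$ takes values in the complexification of $T$, which is a maximal torus of $H^\circ$. The restriction of this conjugate to ${\rm U}(1)$ is a Hodge circle in $T$. The ideal $\mathfrak a_\C$ is stable under $H^\circ$, so it contains the tangent vector of $\nu$. Therefore the subalgebra $\C\oplus\mathfrak a_\C$ of $\Lie G$ contains the tangent vector of $\mu$.

In characteristic zero, the Lie algebra of a group generated by connected algebraic subgroups is generated by their Lie algebras. So \thmref{pink} gives $\C\oplus\mathfrak a_\C=\Lie G$. Thus $\mathfrak a=\Lie S$ and $\mathfrak u=\Lie T$. The second assertion follows because every element of $\Lie S$ is conjugate to an element of $\Lie T$.
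\end{proof}

Let $\mathcal M$ be either the torus $T$ or a component $S_\sigma$. We call a Hodge circle {\em admissible} if $\mathcal M$ is stable under left multiplication by it. This means that it lies in $T$ in the first case, and is no condition in the second. We call a function $F$ on $\mathcal M$ {\em linear} if it is real valued and is the restriction of a $\C$-linear form on ${\rm End}(V)$. For example, $\chi_A$ and $\chi_B$ are linear.

An admissible Hodge circle can be written as $\nu(u)=u\Pi+u^{-1}(1-\Pi)$, where $\Pi$ is a projector. For a linear function $F$ and $s\in\mathcal M$, put $F^\nu(s)=F(\Pi s)$. Since $F$ is real on $\mathcal M$, we have
\begin{equation}\label{sinusoid}
F(\nu(e^{i\theta})s)=2\re\left(e^{i\theta}F^\nu(s)\right).
\end{equation}
We shall combine this with an elementary identity. For $P,Q\in\C$,
\begin{equation}\label{angle}
\frac1{2\pi}\,{\rm meas}\left\{\theta\in[0,2\pi]:\re(e^{i\theta}P)\re(e^{i\theta}Q)<0\right\}=\frac{|\arg(P\overline Q)|}{\pi},
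\end{equation}
where the argument lies in $(-\pi,\pi]$ and $\arg0=0$. Indeed, if $PQ\ne0$, the two factors are positive on half circles which differ by a rotation through $\arg(P\overline Q)$.

\begin{lem}\label{rigid}
Let $F_1,F_2$ be linear functions on $\mathcal M$. Suppose that $F_1^\nu\overline{F_2^\nu}$ is real on $\mathcal M$ for every admissible Hodge circle $\nu$. Then $F_1$ and $F_2$ are linearly dependent. In particular, this conclusion holds if $F_1F_2\ge0$ on $\mathcal M$.
\end{lem}

\begin{proof}
We may assume that $F_2\neq0$. Let $D_\nu$ be the vector field on $\mathcal M$ generated by left multiplication by $\nu(e^{i\theta})$. Differentiating \eqref{sinusoid} at $\theta=0$, we get
$$
F_1\,D_\nu F_2-F_2\,D_\nu F_1=4\im\left(F_1^\nu\overline{F_2^\nu}\right)=0.
$$
By \lemref{span}, the $D_\nu$ span the tangent space of $\mathcal M$ at every point. So $F_1/F_2$ is locally constant on the open set where $F_2\ne0$. Thus, for some real number $c$, the real analytic function $F_1-cF_2$ vanishes on a non-empty open set. As $\mathcal M$ is connected, it vanishes identically.

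If $F_1F_2\ge0$ on $\mathcal M$, then \eqref{sinusoid} and \eqref{angle} show that $\arg(F_1^\nu\overline{F_2^\nu})=0$ everywhere. So the hypothesis is satisfied.
\end{proof}

\subsection{A lower bound for trigonometric polynomials}
The next lemma makes \lemref{rigid} quantitative on $T$. All Haar measures have total mass $1$.

\begin{lem}\label{L1}
Let $F$ be a linear combination of characters of $T$ with integer coefficients. If $\im F$ is not identically zero, then
$$
\int_T|\im F|\ge\frac2\pi.
$$
\end{lem}

\begin{proof}
We can write $\im F=\frac1{2i}\sum_\psi b_\psi\psi$, where $b_\psi\in\Z$ and $b_{\psi^{-1}}=-b_\psi$. Fix a Euclidean norm on the character lattice, and choose $\psi$ of largest norm with $b_\psi\neq0$. Then $\psi$ is non-trivial and $b_{\psi^j}=0$ for $|j|\ge2$. The Fourier series of ${\rm sign}(\sin\theta)$ gives
$$
{\rm sign}(\im\psi)=\sum_{j\in\Z,\ j\text{ odd}}\frac{2}{\pi ij}\,\psi^j\quad\text{in }L^2(T).
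$$
Only the terms $j=\pm1$ contribute to Parseval's formula, and so
$$
\int_T\im F\cdot{\rm sign}(\im\psi)=\frac{2b_\psi}{\pi}.
$$
The lemma follows since $|b_\psi|\ge1$.
\end{proof}

\section{Proof of \thmref{density}}\label{p_density}

Let $\Omega=\{t\in T:\chi_A(t)\chi_B(t)<0\}$, and define $\delta(A,B)$ to be its measure. The boundary of $\Omega$ lies in the zero set of the non-zero trigonometric polynomial $\chi_A\chi_B$, so it has measure zero. By \eqref{trace} and \thmref{equi} with $\sigma=1$, the set of $r$ in the theorem has density $\delta(A,B)$ for almost all $\p$ which split completely in $L$.

We now bound $\delta(A,B)$ from below. Suppose that $\chi_A$ and $\chi_B$ were linearly dependent on $T$. Evaluating at the identity would give $h\chi_A=g\chi_B$, which by \eqref{isogeny} contradicts the hypothesis. So \lemref{rigid} provides a Hodge circle $\nu$ in $T$ such that, with $P=\chi_A^\nu$ and $Q=\chi_B^\nu$, the function $\im(P\overline Q)$ is not identically zero on $T$. By the invariance of Haar measure, \eqref{sinusoid} and \eqref{angle},
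\begin{equation}\label{formula}
\delta(A,B)=\int_T\frac1{2\pi}\int_0^{2\pi}\mathbf 1_\Omega\left(\nu(e^{i\theta})t\right)d\theta\,dt=\frac1\pi\int_T|\arg(P\overline Q)|.
\end{equation}
Here $P$ is the sum of those weights of $T$ on $V_\ell(A)$ on which $\nu$ has weight $1$, counted with multiplicity. Thus $P$ is a sum of $g$ characters, and similarly $Q$ is a sum of $h$ characters. It follows that $P\overline Q$ has integer coefficients and $|P\overline Q|\le gh$. Since $|\im w|\le|w|\,|\arg w|$ for all $w\in\C$, \lemref{L1} gives
$$
\delta(A,B)\ge\frac1{\pi gh}\int_T|\im(P\overline Q)|\ge\frac2{\pi^2gh}.
$$

It remains to show that the constant is best possible. Let $E_1$ and $E_2$ be elliptic curves over $K$ which are not isogenous over $\overline K$. For $g\ge3$ take
$$
A=E_1^{g-1}\times E_2,\qquad B=E_1^{g}\times E_2,\qquad h=g+1.
$$
The hypothesis holds, because $E_2$ occurs $g+1$ times in $A^h$ and $g$ times in $B^g$. The group $G$ is the monodromy group of $E_1\times E_2$. If $w_j^{\pm1}$ are the weights of $T$ on $V_\ell(E_j)$, then $(w_1,w_2)$ embeds $T$ in ${\rm U}(1)^2$. If $T$ had dimension $1$, it would be the image of a Hodge circle, and we would have $w_1=w_2^{\pm1}$. This is excluded by \eqref{isogeny} applied to $E_1$ and $E_2$. Hence $T={\rm U}(1)^2$.

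We use \eqref{formula} with the diagonal Hodge circle, for which $P=(g-1)w_1+w_2$ and $Q=gw_1+w_2$. Writing $w_2/w_1=e^{i\phi}$, we find
\begin{align*}
\arg(P\overline Q)&=\arg\Big(1+\frac{e^{i\phi}}{g-1}\Big)-\arg\Big(1+\frac{e^{i\phi}}{g}\Big)\\
&=\int_{1/g}^{1/(g-1)}\frac{\sin\phi}{|1+xe^{i\phi}|^2}\,dx=\frac{\sin\phi}{g^2}\left(1+O(1/g)\right),
\end{align*}
uniformly in $\phi$. The mean value of $|\sin\phi|$ is $2/\pi$. Therefore $gh\,\delta(A,B)\to2/\pi^2$ as $g\to\infty$, and the theorem is proved.

\section{Proof of \thmref{criterion}}\label{p_criterion}

Clearly (iii) implies (i), and (i) implies (ii). Assume (ii). We first show that
\begin{equation}\label{positive}
\chi_A\chi_B\ge0\quad\text{on }S.
\end{equation}
Suppose that $\chi_A\chi_B$ is negative at some point of a component $S_\sigma$. By \thmref{cartan}, it is then negative on a non-empty open subset of $zT_\sigma$. By \thmref{equi} and \eqref{trace}, for almost all $\p$ whose Frobenius class contains $\sigma$, the set of $r$ with $a_A(\p^r)a_B(\p^r)<0$ has positive lower density. These primes have positive density by the Chebotarev density theorem. This contradicts (ii) and proves \eqref{positive}.

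Now let $\mathcal C$ be a conjugacy class and let $\sigma\in\mathcal C$. By \eqref{positive} and \lemref{rigid}, the functions $\chi_A$ and $\chi_B$ are linearly dependent on $S_\sigma$. A linear relation between them extends to $G_\sigma$ by Zariski density, and then to $G_\tau$ for every $\tau\in\mathcal C$ by conjugation. If $\chi_A$ or $\chi_B$ vanishes identically on $S_\sigma$, then (iii) holds for $\mathcal C$ with $(u,v)=(1,0)$ or $(0,1)$, respectively. Otherwise $\chi_A=c\chi_B$ on these components, and $c>0$ by \eqref{positive}. By \thmref{cheb} there is a good prime $\p$ with Frobenius class $\mathcal C$ and $a_B(\p)\neq0$. Hence $c=a_A(\p)/a_B(\p)$ is rational, and (iii) follows.

Finally, assume that the three statements hold. We have just seen that $\chi_A$ and $\chi_B$ are linearly dependent on $S^\circ$. So $h\chi_A=g\chi_B$ on $T$, and $A^h$ and $B^g$ are isogenous over $L$ by \eqref{isogeny}. Since $\C^\times S$ is Zariski dense in $G$, the theorem of Faltings and the orthogonality relations give
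$$
{\rm rank}\,\Hom_K(A,B)=\dim\Hom_S(V_\ell(A),V_\ell(B))=\int_S\chi_A\chi_B.
$$
The integrand is continuous and non-negative by \eqref{positive}, and it equals $4gh$ at the identity. So $\Hom_K(A,B)\neq0$. A non-zero homomorphism between simple abelian varieties is an isogeny, and isogenous abelian varieties satisfy (i). This gives the last assertion.

\section{Proof of \thmref{coefficients}}\label{p_coefficients}

We first describe the weights of $T$ on $V$. The facts in this paragraph are known (see \cite{pink} and \cite[\S4]{hui}), and they follow quickly from \lemref{span}. Let $\beta$ be a root of $S^\circ$. By that lemma, $\beta$ is non-trivial on some Hodge circle in $T$. This circle has only two weights on $V$, so every $\beta$-string of weights of $V$ has at most two elements. Hence every irreducible constituent of $V$ under $S^\circ$ is minuscule. Its weights therefore have multiplicity one and form a single orbit of the Weyl group \cite[Chapter VIII, \S7.3]{bou}. In particular, non-isomorphic constituents have no weight in common.

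Let $m_w$ be the multiplicity of the weight $w$ in $V_\ell(A)$. Let $m$ be the largest of these multiplicities, and put $W_A=\{w:m_w=m\}$. Define $W_B$ in the same way. We claim that
\begin{equation}\label{different}
W_A\neq W_B.
\end{equation}
If $\Hom_{\overline K}(A,B)=0$, then $V_\ell(A)$ and $V_\ell(B)$ have no common constituent under $S^\circ$, by the theorem of Faltings over $L$. So the non-empty sets $W_A$ and $W_B$ are disjoint. If both endomorphism rings are commutative, the same theorem shows that $V_\ell(A)$ and $V_\ell(B)$ are multiplicity free under $S^\circ$. Then all their weights have multiplicity one, and $W_A=W_B$ would give $\chi_A=\chi_B$ on $T$. This is excluded by \eqref{isogeny}, which proves the claim.

Let $\p$ be a prime which splits completely in $L$ and satisfies the conclusion of \thmref{equi}, and let $y\in T$ be the element given there. The powers of $y$ are dense in $T$, so distinct weights take distinct values at $y$. We have
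$$
\sum_{r\ge0}c_A(\p^r)q^{-r/2}X^r=\prod_w(1-w(y)X)^{-m_w}.
$$
Expanding in partial fractions, we obtain, as $r\to\infty$,
\begin{equation}\label{asymptotic}
c_A(\p^r)=q^{r/2}r^{m-1}\left(F_A(y^r)+O_\p(1/r)\right),\qquad F_A=\sum_{w\in W_A}\gamma_w\,w,
\end{equation}
where
$$
\gamma_w=\frac1{(m-1)!}\prod_{w'\neq w}\left(1-\frac{w'(y)}{w(y)}\right)^{-m_{w'}}\neq0.
$$
Since $m_{w^{-1}}=m_w$, we have $\gamma_{w^{-1}}=\overline{\gamma_w}$, and so $F_A$ is real on $T$. The weights are diagonal matrix entries, and hence $F_A$ is a linear function on $T$. The same holds for the function $F_B$ attached to $B$.

By \eqref{different}, the functions $F_A$ and $F_B$ are linearly independent. So \lemref{rigid} shows that, for some $\epsilon>0$, we have $F_AF_B<-\epsilon$ on a non-empty open subset of $T$. The powers of $y$ are equidistributed in $T$. Therefore \eqref{asymptotic} and its analogue for $B$ give $c_A(\p^r)c_B(\p^r)<0$ for a set of $r$ of positive lower density.

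For the last assertion put $f=c_Ac_B$, and fix a prime power $\p_0^t$ with $f(\p_0^t)<0$. Let $D(s)$ be the sum of $N\n^{-s}$ over the ideals $\n$ prime to $\p_0$ with $f(\n)\neq0$. For each such $\n$, exactly one of $f(\n)$ and $f(\n\p_0^t)$ is negative, because $f$ is multiplicative. Hence, for $1<s\le2$,
$$
\sum_{f(\n)<0}\frac1{N\n^s}\ge\frac{D(s)}{N\p_0^{2t}},\qquad\sum_{f(\n)\neq0}\frac1{N\n^s}\le\frac{D(s)}{1-N\p_0^{-s}}\le2D(s).
$$
The theorem follows with $\kappa=\frac12N\p_0^{-2t}$.

\end{document}
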